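\documentclass[prd,preprint,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Four-form field versus any other field: universality and uniqueness of the cancellation of the vacuum energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In gravity with a four-form field strength $F$, the vacuum energy $\epsilon(F)$ gravitates in the combination $\epsilon(F)-\mu F$, where $\mu$ is an integration constant. This is shown to hold for any local action and any metric-independent conserved vacuum variable. The main result is a converse. Consider any local, Lorentz-invariant quadratic action for the metric and finitely many tensor fields, with long-range gravity and Eddington parameter $\gamma\neq1/2$. It cancels an added vacuum energy if and only if it has a source-free de Sitter solution. If it cancels the vacuum energy and has no massless ghost, it is equivalent to a theory of four-form fields. If instead of ghost freedom one requires that the curvature cannot grow linearly in time, a single four-form suffices, and the cosmological constant is its integration constant.
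\end{abstract}

\maketitle

\section{Introduction}

Condensed matter provides a simple example of a large ground-state energy that exerts no pressure. In a free drop of a quantum liquid the number of atoms is conserved. The pressure is therefore determined by the energy density minus a chemical-potential term, and this difference vanishes in equilibrium. The $q$-theory of Klinkhamer and Volovik \cite{KV1,KV2} applies the same reasoning to the quantum vacuum and to the cosmological constant problem \cite{Weinberg}.

The standard Lorentz-invariant analog of the density of atoms is the field strength $F$ of a three-form gauge field \cite{fourform}. Gradients of $F$ were included in Ref.~\cite{KVDM}. Savelainen \cite{Savelainen} derived the field equations with both a gradient term and a variable gravitational coupling $G(F)$. They are the equations of a fundamental scalar whose potential $\epsilon(F)$ is replaced by $\epsilon(F)-\mu F$. He suggested that this structure follows from the conservation law alone. The evidence so far consists of examples: covariant unimodular gravity \cite{HT}, the Jacobian of four scalars \cite{GK,KVbrane}, and the Pontryagin density of a gauge field \cite{HJV}. Higher-derivative three-form actions are studied in Ref.~\cite{NY}.

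The opposite question is whether any \emph{other} field can do the same job. Weinberg's theorem \cite{Weinberg} excludes fields that are constant in the vacuum, and the three-form evades it by growing linearly with the coordinates. Niedermann and Padilla \cite{NP} allowed nonconstant fields. They showed that on Minkowski space, unitarity forbids self-tuning together with general relativity at short distances, provided that the propagators have their canonical form. They also noted that vacuum-energy sequestering escapes this assumption, but did not classify the exceptions. The local version of sequestering \cite{KPSZ} is itself built from four-forms. To our knowledge, it has not been shown that such fields are unavoidable.

Here we answer both questions. Section~II gives the nonlinear field equations for a general action and a general conserved vacuum variable. Section~III contains the main result, which identifies the local theories that escape the two no-go theorems on a Lorentz-invariant vacuum. Its hypotheses and conclusions concern the quadratic action, so it is a necessary condition on every nonlinear theory with such a vacuum. The derivations are in the Appendix.

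\section{The action for gravity with a general vacuum variable}

We set $\hbar=c=1$ and use the signature $(-+++)$. The curvature $R$ is positive for de Sitter space, which is opposite to the convention of Ref.~\cite{Savelainen}.

Let $\omega[\psi]$ be a four-form built locally and covariantly from some fields $\psi$, without the metric. Assume the conservation law
\begin{equation}\label{cons}
\int\delta\omega=0\quad\text{for every compactly supported }\delta\psi .
\end{equation}
The vacuum variable $F$ is defined by $\omega=F\,\vol$, where $\vol$ is the metric volume form. Examples are
\begin{equation}
dA,\qquad d\phi^1\wedge\dots\wedge d\phi^4,\qquad \mathrm{tr}(\mathcal F\wedge\mathcal F),\qquad d\phi\wedge dB,
\end{equation}
with a three-form $A$, scalars $\phi$, a gauge curvature $\mathcal F$ and a two-form $B$. Let $S[g,F,\Psi]$ be any local action for the metric, the variable $F$ and matter fields $\Psi$. It may contain any finite number of derivatives and any couplings to the curvature.

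\medskip\noindent\textbf{Theorem 1.} \emph{Consider a connected region in which $F\neq0$ on a dense set. The equations obtained by varying $g$, $\psi$ and $\Psi$ hold there if and only if, for some constant $\mu$, the fields $(g,F,\Psi)$ solve the equations of}
\begin{equation}\label{Smu}
S_\mu=S[g,F,\Psi]+\mu\int d^4x\,\sqrt{|g|}\,F ,
\end{equation}
\emph{with $F$ treated as a fundamental scalar. For $\omega=dA$ the condition $F\ne0$ is not needed.}
\medskip

The action of Ref.~\cite{Savelainen} has the Lagrangian $\frac12\kappa(F)R-\epsilon(F)-\frac12C(F)(\nabla F)^2$, with $\kappa=1/8\pi G(F)$. In this case Theorem~1 reproduces the generalized Maxwell and Einstein equations,
\begin{align}
\mu&=\epsilon'-\tfrac12\kappa'R-\tfrac12C'(\nabla F)^2-C\,\Box F,\label{Max}\\
\kappa\,G_{\alpha\beta}&=(\nabla_\alpha\nabla_\beta-g_{\alpha\beta}\Box)\kappa+C\,\nabla_\alpha F\nabla_\beta F\nonumber\\
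&\quad-g_{\alpha\beta}\left[\tfrac12C(\nabla F)^2+\epsilon-\mu F\right]+T_{\alpha\beta}.\label{Ein}
\end{align}

For any smooth covariant Lagrangian, the derivative terms do not contribute when the metric is flat and $F=F_0$ is constant. With a zero-point energy density $\rho$, the conditions for the Minkowski vacuum are thus always
\begin{equation}
\epsilon'(F_0)=\mu,\qquad \epsilon(F_0)+\rho-\mu F_0=0 .
\end{equation}
A change of $\rho$ is absorbed by $F_0$ and $\mu$. We now show that this property essentially characterizes the four-form.

\section{Cancellation of the vacuum energy in a general local theory}

\subsection{Assumptions}

Let $\Phi=(h_{\alpha\beta},\chi)$ be the perturbation of a Minkowski vacuum. Here $h_{\alpha\beta}$ belongs to the metric that couples to matter, and $\chi$ is any finite set of real tensor fields. The quadratic action is
\begin{equation}\label{S2}
S_2=\int d^4x\left(\tfrac12\,\Phi\cdot K\Phi+\tfrac12\,h_{\alpha\beta}T^{\alpha\beta}\right),\qquad \partial_\alpha T^{\alpha\beta}=0 .
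\end{equation}
The matrix $K=K^\dagger$ is Lorentz covariant, and its entries are polynomials in $\partial_\alpha$ with constant coefficients. The dagger denotes the formal adjoint. We do not restrict the spins, the number of derivatives or the gauge symmetries.

A gauge transformation is given by a polynomial column $v$ with $Kv=0$. A local operator $O\Phi$, with a polynomial row $O$, is gauge invariant if $Ov=0$ for all such $v$. Equivalently, $O=YK$ for some \emph{rational} row $Y$. The two-point function of two such operators is
\begin{equation}
\langle O,O'\rangle=Y\,O'^\dagger ,
\end{equation}
which does not depend on the choice of $Y$. For a canonical scalar it equals $1/(\Box-m^2)$.

We assume that the linearized Riemann tensor is gauge invariant, so that every conserved source is allowed. At generic momenta the linearized scalar curvature then responds as
\begin{equation}\label{Z}
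R=-Z(\Box)\,T,\qquad \langle R,R\rangle=-6\,\Box Z(\Box),\qquad T\equiv T^\alpha{}_\alpha ,
\end{equation}
with a rational function $Z$ (Lemma~2 of the Appendix). Write the static field of a mass $M$ at distance $d$ as $h_{00}=2GM/d$ and $h_{ij}=\gamma h_{00}\delta_{ij}$. Then $R=-\nabla^2[(2\gamma-1)h_{00}]$, so the long-range part of the field obeys
\begin{equation}
Z(0)=8\pi G\,(2\gamma-1).
\end{equation}
Our basic assumption is the following.

\medskip\noindent
\textbf{(N)} \emph{Long-range gravity:} $Z(0)$ is finite and nonzero.
\medskip

In a healthy theory, one measurement suffices to exclude $Z(0)=0$. This is the positivity argument of Ref.~\cite{NP}. Suppose that the poles of $\langle R,R\rangle$ are simple, lie at $\Box=m_i^2>0$ and have positive residues. Up to a polynomial,
\[
\frac{Z}{\Box}=\frac{Z(0)}{\Box}-\sum_i\frac{c_i}{\Box-m_i^2},\qquad c_i>0 .
\]
At any distance $d$ this gives
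\begin{equation}
8\pi G(d)\,[2\gamma(d)-1]=Z(0)-\sum_i c_i\,e^{-m_id}\le Z(0).
\end{equation}
Hence $G>0$ and $\gamma>1/2$ at one distance where the linear theory applies imply $Z(0)>0$.

Either of two further conditions will be used.

\medskip\noindent
\textbf{(G)} \emph{No massless ghost:} all gauge-invariant two-point functions have at most a simple pole at $\Box=0$. The residue of $\langle O,O\rangle$ is nonnegative at generic real null momenta, also for $O$ with complex coefficients.

\smallskip\noindent
\textbf{(S)} \emph{No secular growth:} the equation $K\Phi=0$ has no solution with $R=x^0$.
\medskip

Finally, consider the solutions of $K\Phi=0$ that are polynomials in $x$. These are the modes of zero momentum. Let $n$ be the least integer such that $R$ has degree less than $n$ on all of them. Thus $n=0$ means that $R$ always vanishes, and we put $n=\infty$ if there is no bound.

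\subsection{Result}

\noindent\textbf{Theorem 2.} \emph{Assume (N).}

\smallskip\noindent\emph{(a) The following statements are equivalent to each other and to $n\ge1$.}
\begin{enumerate}
\item[(i)] \emph{For $T_{\alpha\beta}=-\rho\,\eta_{\alpha\beta}$ with constant $\rho\ne0$, there is a smooth solution with $R=0$ on some open set.}
\item[(ii)] \emph{For the same source, there is a solution whose metric is flat everywhere.}
\item[(iii)] \emph{For $T_{\alpha\beta}=0$, there is a solution whose metric is linearized de Sitter space.}
\end{enumerate}
\emph{When they hold, we say that the theory cancels the vacuum energy.}

\smallskip\noindent\emph{(b) Suppose that the theory cancels the vacuum energy. Then (G) implies that $n$ is finite, and (S) implies that $n=1$.}

\smallskip\noindent\emph{(c) Let $1\le n<\infty$. There is a polynomial $p$ with $p(0)=1$ such that $z=pZ$ is a polynomial and every solution obeys}
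\begin{equation}\label{Lambda}
\partial_{\alpha_1}\cdots\partial_{\alpha_n}\Lambda=0,\qquad
\Lambda\equiv\tfrac14\left[p(\Box)R+z(\Box)T\right].
\end{equation}
\emph{Moreover, for any constant $F_0$ there is a local Lorentz-invariant quadratic action $S_{\rm sc}[h,\chi,\varphi]$, with one extra scalar $\varphi$ and with matter coupled only to $h_{\alpha\beta}$, which has two properties.}
\begin{enumerate}
\item \emph{The action $S_2$ is equivalent to $S_{\rm sc}$ with the composite field}
\begin{equation}\label{comp}
\varphi=\partial_{\alpha_1}\cdots\partial_{\alpha_n}A^{\alpha_1\dots\alpha_n}-\tfrac12F_0\,h^\alpha{}_\alpha .
\end{equation}
\item \emph{If $\varphi$ is instead a fundamental scalar, $S_{\rm sc}$ describes exactly the solutions with $\Lambda=0$, and the vacuum energy is not cancelled.}
\end{enumerate}

Equivalence in (c) means the introduction of Stueckelberg fields, followed by a local change of variables that has a local inverse. The metric is the original one up to a coordinate transformation.

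For $n=1$, the vector $A^\alpha$ is the dual of a three-form, and Eq.~(\ref{comp}) is the linearization of $F=dA/\vol$ about $F_0$. The quantity $\Lambda$ is then an integration constant, and by (iii) it takes every real value. The theory is therefore the four-form version of a scalar theory, as in Ref.~\cite{Savelainen}. For $n>1$, the field $A$ is a multiplet of three-forms labelled by $\alpha_2,\dots,\alpha_n$, and it enters only through their field strengths.

The theorem applies to nonlinear theories as follows. Suppose that such a theory has flat solutions that depend smoothly on the vacuum energy, and that one of them has a quadratic action of the form (\ref{S2}). The derivative of this family with respect to $\rho$ is then a solution of type (i). Its dependence on $x$ may be arbitrary.

\subsection{Examples and sharpness}

We first linearize Eqs.~(\ref{Max}) and (\ref{Ein}) about a Minkowski vacuum with $F_0\ne0$ and $\epsilon''\neq0$. Eliminating $\delta F$ between Eq.~(\ref{Max}) and the trace of Eq.~(\ref{Ein}) gives
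\begin{equation}
\left(1-\frac{\kappa C+\frac32\kappa'^2}{\kappa\,\epsilon''}\,\Box\right)R+\frac1\kappa\left(1-\frac{C}{\epsilon''}\,\Box\right)T=-\frac{4F_0}{\kappa}\,\delta\mu .
\end{equation}
This is Eq.~(\ref{Lambda}) with $n=1$, $Z(0)=8\pi G(F_0)$ and $\Lambda=-8\pi G(F_0)F_0\,\delta\mu$.

To see that the hypotheses are needed, put $8\pi G=1$ and add $\frac12\lambda R+\mathcal L'$ to the quadratic Einstein Lagrangian, with a new scalar $\lambda$. The metric equation becomes
\begin{equation}
G_{\alpha\beta}=(\partial_\alpha\partial_\beta-\eta_{\alpha\beta}\Box)\lambda+T_{\alpha\beta}.
\end{equation}
In each of the following three cases, $h_{\alpha\beta}=0$ and $\lambda=-\rho x^2/6$ cancel the vacuum energy. Without sources the metric equation is solved by $h_{\alpha\beta}=-\lambda\eta_{\alpha\beta}$, and its trace is $R=3\Box\lambda$.

\begin{enumerate}
\item Take $\mathcal L'=0$. This is ghost-free Brans--Dicke theory with $\gamma=1/2$, and the cancellation is of the type studied in Ref.~\cite{Ford}. The equation for $\lambda$ is $R=0$. Hence $Z=0$ and there is no de Sitter solution, so (N) cannot be dropped.

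\item Take $\mathcal L'=\sigma\,\Box^2\lambda$ with a multiplier $\sigma$. At generic momenta $\lambda=0$, so $Z=1$. At zero momentum $R$ can be any harmonic polynomial, so $n=\infty$. Here (S) fails, and (G) fails because $\langle\lambda,\sigma\rangle=1/\Box^2$. Thus (N) alone does not give a four-form.

\item Take $\mathcal L'=B^{\alpha\beta\gamma\delta}\partial_\alpha\partial_\beta\partial_\gamma\partial_\delta\lambda$. The two-point functions are those of general relativity plus contact terms, so (N) and (G) hold. Now $\lambda$ is a cubic polynomial and $n=2$. Thus (G) alone does not give $n=1$.
\end{enumerate}

\section{Conclusion}

The counterterm $-\mu F$ is both universal and, at the level of the quadratic action, unique. It appears for every action and every metric-independent conserved vacuum variable. Conversely, a local Lorentz-invariant theory that has ordinary long-range gravity, has no massless ghost and cancels the vacuum energy is a four-form theory, whatever fields it was first written in.

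Part (a) of Theorem~2 also constrains the search for a Minkowski attractor \cite{KVattr,EK}. Under (N), with or without ghosts, a theory that can absorb a vacuum energy also has a neutral de Sitter mode. Its linearized equations therefore cannot drive every curvature to zero. Any selection of the Minkowski value of $\Lambda$ must come from physics outside Eq.~(\ref{S2}).

We have not provided such a selection mechanism, and we do not claim that the equivalence in Theorem~2 extends to the nonlinear equations. The theorem does not cover nonlocal form factors or Lorentz-violating vacua. Nor does it cover backgrounds on which the linearized equations depend explicitly on $x$, as happens with rolling vector or scalar fields \cite{Dolgov,Fab4}.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\subsection*{1. Proof of Theorem 1}

Define $E$ and $\mathcal E^{\alpha\beta}$ by varying $F$ and $g$ independently at fixed $\Psi$,
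\[
\delta S=\int\vol\,\left(E\,\delta F+\tfrac12\mathcal E^{\alpha\beta}\delta g_{\alpha\beta}\right).
\]
For the composite field, $\vol\,\delta F=\delta\omega-\frac12\vol\,Fg^{\alpha\beta}\delta g_{\alpha\beta}$. Hence
\begin{equation}
\delta S=\int E\,\delta\omega+\tfrac12\int\vol\,\left(\mathcal E^{\alpha\beta}-EFg^{\alpha\beta}\right)\delta g_{\alpha\beta}.
\end{equation}
Choose $\delta\psi$ to be the Lie derivative along a compactly supported vector field $\xi$, with the metric held fixed. Since $\omega$ is covariant and does not contain the metric, $\delta\omega=d(\iota_\xi\omega)$. The equation for $\psi$ then gives
\begin{equation}
0=\int E\,d(\iota_\xi\omega)=-\int\vol\,F\,\xi^\alpha\partial_\alpha E .
\end{equation}
This is the Noether argument familiar from unimodular gravity; see Ref.~\cite{HKL} for a recent general form. It shows that $E=-\mu$ is constant. For $\omega=dA$, the variation of $A$ gives $dE=0$ directly. Conversely, a constant $E$ solves the equation for $\psi$, by Eq.~(\ref{cons}).

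The field equations are therefore $E+\mu=0$, $\mathcal E^{\alpha\beta}+\mu Fg^{\alpha\beta}=0$ and the unchanged matter equations. These are the equations of the action (\ref{Smu}). \hfill$\square$

\subsection*{2. Two lemmas}

We treat linear field equations as modules over a polynomial ring. This is a standard method \cite{Oberst}, recently applied to gauge theories in Ref.~\cite{LP}. The general relation between low-degree conservation laws and reducible gauge symmetries is discussed in Ref.~\cite{HKS}.

Let $\cP=\mathbb R[\partial_0,\dots,\partial_3]$, and let $\fm$ be the ideal generated by the $\partial_\alpha$. Let $N$ be the number of components of $\Phi$. The field equations and the curvature are
\begin{equation}
K\Phi+JT=0,\qquad JT=(\tfrac12T^{\alpha\beta},0),\qquad R=r\Phi=-\Box\,\theta^{\alpha\beta}h_{\alpha\beta},
\end{equation}
where $\theta^{\alpha\beta}=\eta^{\alpha\beta}-\partial^\alpha\partial^\beta/\Box$. For a row $Y$, we write $y_{\alpha\beta}$ for the part that acts on the metric equation. Define the ideal
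\begin{equation}
\cI=\{f\in\cP:\ fr=YK\ \text{for some polynomial row }Y\}.
\end{equation}
It is Lorentz invariant. Polynomials of bounded degree form a completely reducible representation of the Lorentz group, so they can be projected covariantly onto their invariant part.

The first lemma is the polynomial case of a known existence theorem \cite{Oberst}.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $L$ be a matrix over $\cP$ with $N$ columns, and let $j$ be a constant column. The system $L\Phi=j$ has a polynomial solution if $Y(0)j=0$ for every polynomial row $Y$ with $YL=0$. This condition is necessary for any smooth local solution.}

\smallskip\noindent\emph{Proof.} Necessity follows by applying $Y$ to the system.

For sufficiency, let $\mathcal N\subset\cP^N$ be the module generated by the rows of $L$. By hypothesis, $\tau(YL)=Y(0)j$ is a well-defined linear functional on $\mathcal N$. It vanishes on $\fm\mathcal N$. The Artin--Rees lemma \cite{AM} gives an integer $D$ with $\mathcal N\cap\fm^D\cP^N\subset\fm\mathcal N$. Hence $\tau$ extends to a linear functional on $\cP^N$ that vanishes on $\fm^D\cP^N$.

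Let $e_i$ be the unit rows, and define the polynomials
\[
\Phi_i(x)=\sum_b\tau(\partial^be_i)\,\frac{x^b}{b!},
\]
where $b$ runs over multi-indices. Then $(O\Phi)(0)=\tau(O)$ for every row $O$. In particular $L\Phi$ equals $j$ at the origin, and all its derivatives vanish there. \hfill$\square$

\medskip\noindent\textbf{Lemma 2.} \emph{Equation (\ref{Z}) holds for a rational function $Z$. If $Z(0)$ is finite and $fr=YK$ with polynomial $f$ and $Y$, then $fZ$ is a polynomial and}
\begin{equation}\label{y}
y_{\alpha\beta}=2fZ\,\eta_{\alpha\beta}+\partial_\alpha u_\beta+\partial_\beta u_\alpha
\end{equation}
\emph{with a polynomial $u_\alpha$. Every solution with a conserved source then satisfies}
\begin{equation}\label{resp}
fR+(fZ)\,T=0 .
\end{equation}

\noindent\emph{Proof.} If $YK=0$, then $Y^\dagger$ is a rational multiple of a gauge transformation. Its metric part has zero Riemann tensor, so the transverse part $\theta y\theta$ vanishes.

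Now write $r=Y_0K$ with rational $Y_0$. By the previous remark, $\theta y_0\theta$ does not depend on the choice of $Y_0$. It is therefore a covariant, transverse, symmetric tensor built from $\partial_\alpha$, and so equals $2Z(\Box)\theta$ for some rational $Z$. For a conserved source we obtain $R=-Y_0JT=-ZT$. Also $\langle R,R\rangle=Y_0r^\dagger=-6\Box Z$.

If $fr=YK$, the same remark gives $\theta y\theta=2fZ\theta$. The quantity $Yr^\dagger=-6\Box fZ$ is a polynomial, and the denominator of $Z$ is coprime to $\Box$. Hence $fZ$ is a polynomial.

The polynomial tensor $t=y-2fZ\eta$ has no transverse part. Therefore $t_{\alpha\beta}=\partial_\alpha u_\beta+\partial_\beta u_\alpha$ with a rational $u$. For $\alpha\ne\beta$, without summation,
\begin{equation}
2\partial_\beta u_\beta=t_{\beta\beta},\qquad 2\partial_\alpha^2u_\beta=2\partial_\alpha t_{\alpha\beta}-\partial_\beta t_{\alpha\alpha}.
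\end{equation}
The denominator of $u_\beta$ thus divides both $\partial_\beta$ and $\partial_\alpha^2$, so it is constant. Applying $Y$ to the field equations gives Eq.~(\ref{resp}). \hfill$\square$

\subsection*{3. Proof of Theorem 2(a)}

We show that each statement is equivalent to
\begin{equation}\label{star}
f(0)=0\quad\text{for all }f\in\cI .
\end{equation}

We need one remark on Lorentz-invariant solutions. An invariant polynomial metric perturbation has the form $a_1(x^2)\eta_{\alpha\beta}+a_2(x^2)x_\alpha x_\beta$. A coordinate transformation brings it to the form $a(x^2)\eta_{\alpha\beta}$, for which $R=-3\Box a$. If $R$ is constant, then $a=a(0)-Rx^2/24$. This is the linearized metric of constant curvature, and it is flat when $R=0$.

Assume (i). For $f\in\cI$, Eq.~(\ref{resp}) with $R=0$ and $T=-4\rho$ gives $f(0)Z(0)=0$. By (N), this is condition (\ref{star}).

Assume (\ref{star}), and apply Lemma~1 to the system $K\Phi=-JT$, $r\Phi=0$, with $T_{\alpha\beta}=-\rho\eta_{\alpha\beta}$. The relations among its rows are the identities $fr=YK$. For each of them, Eq.~(\ref{y}) gives
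\[
Y(0)JT=-4\rho f(0)Z(0)=0 .
\]
So a polynomial solution exists. Its invariant part is again a solution, and it is flat. This proves (ii), which clearly implies (i).

Next apply Lemma~1 to the system $K\Phi=0$, $r\Phi=1$. Its solvability condition is exactly (\ref{star}). The invariant part of a polynomial solution is linearized de Sitter space. Hence (iii) is equivalent to (\ref{star}).

Finally, a polynomial solution with $R\not\equiv0$ can be differentiated until $R$ is a nonzero constant. So $n\ge1$ is also equivalent to (\ref{star}). \hfill$\square$

\subsection*{4. Proof of Theorem 2(b)}

Suppose that $n\ge2$, possibly infinite. Differentiating a suitable polynomial solution gives a solution with $R=b_\alpha x^\alpha+b'$ and $b_\alpha\ne0$. The constant $b'$ can be removed by subtracting a multiple of the de Sitter solution. The attainable vectors $b_\alpha$ form a nonzero Lorentz-invariant subspace, so all vectors occur. This contradicts (S). Hence (S) implies $n=1$.

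Now assume (G). Let $\cD$ be the ring of rational functions of $\partial_\alpha$ whose denominators are not divisible by $\Box$. The polynomial $\Box$ is irreducible, so $\cD$ is a discrete valuation ring.

\emph{Step 1. The curvature creates no massless particle.} Let $O$ be gauge invariant. At generic real null momenta, the residues $\Box\langle\cdot,\cdot\rangle$ define a nonnegative Hermitian form on the span of $r$ and $O$. By Eq.~(\ref{Z}) and (N), the diagonal entry $\Box\langle r,r\rangle=-6\Box^2Z$ vanishes there. The Cauchy--Schwarz inequality shows that $\Box\langle r,O\rangle$ vanishes there too. A polynomial that vanishes on an open part of the real light cone is divisible by $\Box$. Therefore
\begin{equation}\label{nopole}
\langle r,O\rangle\in\cD\quad\text{for every gauge-invariant }O .
\end{equation}

\emph{Step 2. The ideal $\cI$ contains a polynomial not divisible by $\Box$.} Bring $K$ to Smith normal form over $\cD$,
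\begin{equation}
K=U\,\mathrm{diag}(\Box^{k_1},\dots,\Box^{k_s},0,\dots,0)\,W ,
\end{equation}
where $U$ and $W$ are invertible over $\cD$. Write $r=Y_0K$ and $c=Y_0U$. We may choose $Y_0$ so that $c_i=0$ for $i>s$.

For $i\le s$, the column $U_i$ of $U$ is a rational combination of the columns of $K$. Choose a polynomial $d_i$, not divisible by $\Box$, such that $d_iU_i$ is polynomial. Since $K=K^\dagger$, the row $O_i=(d_iU_i)^\dagger$ is gauge invariant. Equation~(\ref{nopole}) gives $d_ic_i=\langle r,O_i\rangle\in\cD$, and hence $c_i\in\cD$.

Thus $Y_0=cU^{-1}$ has entries in $\cD$. Their common denominator belongs to $\cI$ and is not divisible by $\Box$.

\emph{Step 3. The integer $n$ is finite.} Decompose
\[
\cP=\bigoplus_\ell\mathbb R[\Box]\otimes H_\ell ,
\]
where $H_\ell$ is the space of harmonic polynomials of degree $\ell$. These spaces are absolutely irreducible and mutually inequivalent. The invariant subspace $\cI$ is therefore a sum of spaces $\cI_\ell\otimes H_\ell$ with $\cI_\ell\subset\mathbb R[\Box]$. By Step~2, there are an integer $\ell$ and a polynomial $q$ with $q(0)\ne0$ such that $q(\Box)H_\ell\subset\cI$.

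Take four linearly independent null vectors $\nu_i$. Each $(\nu_i\cdot\partial)^\ell$ lies in $H_\ell$. Every monomial of degree $4\ell$ in the variables $\nu_i\cdot\partial$ is divisible by one of these four polynomials. Hence $q(\Box)\,\fm^{4\ell}\subset\cI$.

On a source-free solution, all derivatives of order $4\ell$ of $q(\Box)R$ therefore vanish. Since $q(0)\ne0$, the operator $q(\Box)$ preserves the degree of a polynomial. Thus $n\le4\ell$. \hfill$\square$

\subsection*{5. Proof of Theorem 2(c)}

Write $a=(\alpha_1,\dots,\alpha_n)$ and $\partial_a=\partial_{\alpha_1}\cdots\partial_{\alpha_n}$. By the definition of $n$, the system $K\Phi=0$, $\partial_ar\Phi=1$ has no polynomial solution. Lemma~1 then gives a polynomial $f_a$ with $f_a(0)=1$ and $f_a\partial_a\in\cI$.

The product $f$ of all the $f_a$ satisfies $f\,\fm^n\subset\cI$. The polynomials with this property form a Lorentz-invariant subspace. So the invariant part $p(\Box)$ of $f$ has the same property, and $p(0)=1$. We have obtained
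\begin{equation}\label{key}
\partial_a\,p\,r=Y_aK .
\end{equation}
The polynomial rows $Y_a$ can be chosen covariantly, by complete reducibility.

By Lemma~2, $\partial_a\,pZ$ is a polynomial for every $a$. The denominator of $pZ$ is a polynomial in $\Box$ that divides $\partial_0^n$, so $z=pZ$ is a polynomial. Equation~(\ref{resp}) now gives Eq.~(\ref{Lambda}).

Introduce a tensor field $A^a$ by the substitution
\begin{equation}\label{stu}
\Phi=\Phi'+(-1)^nY_a^\dagger A^a,\qquad w\equiv\partial_aA^a .
\end{equation}
This is a Stueckelberg substitution. Any shift of $A^a$ can be compensated by a local shift of $\Phi'$, and the gauge $A^a=0$ returns the original action.

Equations~(\ref{key}), (\ref{Z}) and (\ref{y}) give
\begin{equation}\label{ids}
rY_a^\dagger=-6\,\Box z\,\partial_a^\dagger,\qquad
Y_aKY_b^\dagger=-6\,\Box pz\,\partial_a\partial_b^\dagger,\qquad
Y_aJT=\partial_a\,zT ,
\end{equation}
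where $\partial_a^\dagger=(-1)^n\partial_a$. Insert Eq.~(\ref{stu}) into Eq.~(\ref{S2}) and integrate by parts. With $R'=r\Phi'$, the result is
\begin{equation}\label{Stilde}
\widetilde S[\Phi',w]=S_2[\Phi']+\int d^4x\,\left[w\,(pR'+zT)-3\,w\,\Box pz\,w\right].
\end{equation}
It is local, and it depends on $A^a$ only through $w$.

By Eq.~(\ref{y}), the original metric equals
\begin{equation}
\hat h_{\alpha\beta}=h'_{\alpha\beta}+2\eta_{\alpha\beta}\,z\,w
\end{equation}
up to a coordinate transformation. The source terms in Eq.~(\ref{Stilde}) combine into $\frac12\hat h_{\alpha\beta}T^{\alpha\beta}$. Put $\varphi=w-\frac12F_0\hat h^\alpha{}_\alpha$. The change of variables $(h',w)\mapsto(\hat h,\varphi)$ has the local inverse
\[
w=\varphi+\tfrac12F_0\hat h^\alpha{}_\alpha,\qquad h'_{\alpha\beta}=\hat h_{\alpha\beta}-2\eta_{\alpha\beta}zw .
\]
We define $S_{\rm sc}$ to be $\widetilde S$ in the new variables. This proves the first property.

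For the second property, treating $\varphi$ as fundamental is the same as varying $w$ freely. Any smooth $w$ can be written as $\partial_aA^a$, by integrating $n$ times along $x^0$. Define $\Phi$ by Eq.~(\ref{stu}). Then Eqs.~(\ref{key}) and (\ref{ids}) give
\begin{align}
\frac{\delta\widetilde S}{\delta\Phi'}&=K\Phi'+JT+(pr)^\dagger w=K\Phi+JT,\\
\frac{\delta\widetilde S}{\delta w}&=pR'+zT-6\,\Box pz\,w=pR+zT=4\Lambda .
\end{align}
The solutions of the scalar theory are thus the original solutions with $\Lambda=0$. For $T_{\alpha\beta}=-\rho\eta_{\alpha\beta}$ they satisfy $p(\Box)R=4\rho Z(0)\neq0$, so none of them is flat. \hfill$\square$

\end{document}
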